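\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cm}{\mathsf{C}\mu}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Multiscale Confidence Statements in Deconvolution with Arbitrary Errors: Exact Level and Sharp Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmidt-Hieber, Munk and D\"umbgen obtained simultaneous confidence statements on the shape of a density in deconvolution from an asymptotically distribution-free multiscale statistic. They assumed that the characteristic function of the errors decays polynomially, and left the severely ill-posed case open. We construct an exactly distribution-free statistic which gives such statements for every error distribution, every density, all scales and every sample size. Under polynomial decay the confidence rectangles keep their first order size, on a larger range of scales. In the severely ill-posed case we find the optimal trade-off between the width and the height of a rectangle and show that the method attains it. For Gaussian errors and a density with support $[x_-,x_+]$, the critical length for detecting the sign of its $m$-th derivative at $x$ is $2m\sqrt{(x-x_-)(x_+-x)}\,(\log\log n)^2/\log n$, with sharp constant. No error distribution requires more than twice this length.
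\end{abstract}

\section{Introduction}

Consider the deconvolution model
\begin{equation}\label{model}
Y_i=X_i+\epsilon_i,\qquad i=1,\ldots,n,
\end{equation}
in which all $X_i$ and $\epsilon_i$ are independent. The $X_i$ have an unknown density $f$. The $\epsilon_i$ are copies of a variable $\epsilon$ with known characteristic function $\chi$. Let $G$ and $g$ be the distribution and the density of $Y_1$. We seek statements such as ``$f$ increases somewhere on the interval $I$'' that hold for many intervals simultaneously with prescribed probability.

The basic result is due to Schmidt-Hieber, Munk and D\"umbgen \cite{SMD}. Their Theorems 1 and 2 couple a calibrated maximum of kernel statistics with a functional of Brownian motion, whose quantiles serve as critical values. The conclusion is asymptotic. It requires that $|\chi|$ decays exactly polynomially, that $\sqrt g$ satisfies a Lipschitz type condition, and that $g$ is bounded below on $[0,1]$. It also needs a pilot estimator of $g$, a fixed smooth kernel, and, in deconvolution, scales $h$ with $n^{-1}\log^3n\ll h\ll\log^{-3}n$. Their last section poses the severely ill-posed case, and Gaussian errors in particular, as an open problem.

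We obtain the confidence statements without any of these conditions, and we prove that they are optimal in the severely ill-posed case.

\subsection{Example: Detecting trends in Gaussian deconvolution}

Let $\epsilon\sim\mathcal N(0,\sigma^2)$ and $f'(x)>0$. The construction in \cite{SMD} starts from an unbiased estimator $n^{-1}\sum_i\psi(Y_i)$ of $\int\phi f'$, where $\phi\ge0$ is supported on a short interval. No bounded $\psi$ can do this here, because $y\mapsto\E\psi(y+\epsilon)$ is real analytic. Every test function therefore picks up a contribution from outside the interval. Without smoothness assumptions, only the non-negativity of $f$ is available to control it.

This turns out to be enough. Put
\[
h_n=\frac{\sigma\log\log n}{\sqrt{\log n}}\qquad\text{or}\qquad
h_n=2\sqrt{(x-x_-)(x_+-x)}\ \frac{(\log\log n)^2}{\log n}.
\]
The first value applies if $f$ has polynomial tails. The second applies if $f$ is continuous and positive on $(x_-,x_+)$ and vanishes elsewhere. Take the interval with centre $x$ and length $\theta h_n$. If $\theta>1$, our method reports an increase on it with probability tending to one. It uses no knowledge of the tails or the support of $f$. If $\theta<1$, no valid test has non-trivial asymptotic power.

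\subsection{Confidence regions and multiscale analysis}

We test how well a candidate for $G$ fits the spacings of the sample, in all windows and at all resolutions. The resulting statistic is exactly distribution-free. It bounds the deviations of all kernel statistics at once, with the sharp leading constant (Theorem \ref{thm1}). A shape hypothesis is rejected if none of its densities leads to an acceptable candidate (Theorem \ref{thm2}).

In the severely ill-posed case the performance is governed by a local cut-off frequency $\Lambda_n$, which we compute by potential theory. On an interval of length $h$ of order $\log\Lambda_n/\Lambda_n$, the derivative $f^{(m)}$ can be bounded with precision
\[
\Lambda_n^{m+o(1)}e^{-\Lambda_nh/2},
\]
and not better (Theorem \ref{thm3}). For Gaussian errors the method is moreover optimal, up to a factor $n^{o(1)}$ in the sample size, for every density and every local hypothesis (Theorem \ref{thm4}).

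\subsection{Comparison with related work}

The theory of \cite{SMD} was extended to multivariate deconvolution by Eckle, Bissantz and Dette \cite{EBD}. Proksch, Werner and Munk \cite{PWM} treated inverse regression and obtained Gumbel limits. Both papers give asymptotic results and assume polynomial decay for convolution operators. K\"ohne and Mies \cite{KM} removed the lower bound on the scales in direct regression. Benjrada, Durot and Lando \cite{BDL} test concavity of a distribution function under measurement error. We know of no earlier multiscale theory for severely ill-posed deconvolution.

Several of our ingredients are known. The additive calibration is due to D\"umbgen and Spokoiny \cite{DS}, and its use with spacings to D\"umbgen and Walther \cite{DW}. Distribution-free regions built from likelihood ratios on single intervals appear in \cite{RW,LMSW}. We pool adjacent intervals, which gives the sharp constant for every kernel. Inference by projecting a distribution-free region goes back to \cite{Don,HS}; for mixture models see Ignatiadis and Wager \cite{IW}.

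Minimax rates and sharp constants for estimation with supersmooth errors are given in \cite{Fan,BT}. That compact support improves the rates is known from Meister \cite{Mei} and Wu and Yang \cite{WY}. Estimation of separated components of a Gaussian mixture is studied in \cite{LLR}. Our upper bound uses the Kaiser window \cite{KS}. The lower bound uses a high-pass function in the spirit of Logan \cite{Log}, together with the duality between linear procedures and two-point bounds familiar from Donoho and Liu \cite{DL}.

Section \ref{sec2} introduces the statistic, and Section \ref{sec3} derives the confidence statements. Sections \ref{sec4} and \ref{sec5} contain the optimality results. The longer proofs are in the appendix.

\medskip
\noindent{\it Notation:} $G_n$ is the empirical distribution and $|J|$ is the length of an interval $J$. For a density $\tilde f$, we write $\tilde G$ for the distribution of $Y_1$ when $f$ is replaced by $\tilde f$. The letter $C$ denotes constants that may change from line to line. Probabilities are inner probabilities where necessary.

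\section{A general multiscale statistic}\label{sec2}

In this section $Y_1,\ldots,Y_n$, $n\ge2$, are i.i.d.\ with an arbitrary continuous distribution $G$. The order statistics cut $\R$ into $n+1$ intervals, closed on the right. For $j\ge0$ with $2^j\le n$, merge these intervals from left to right in groups of $2^j$, the last group being possibly smaller. This gives $N_j=\lceil(n+1)/2^j\rceil$ \emph{cells of level $j$}. Let $n_B$ be the number of intervals merged into the cell $B$. A \emph{window} $\cB$ is a non-empty set of consecutive cells of one level.

With $H(x)=x-1-\log x$, define for a continuous distribution $\tilde G$
\begin{align*}
\ell_\cB(\tilde G)&=\sum_{B\in\cB}n_B\,H\big((n+1)\tilde G(B)/n_B\big),\\
S_n(\tilde G)&=\max_j\ \max_{\cB\text{ of level }j}\Big(\sqrt{2\ell_\cB(\tilde G)}-\sqrt{2\log N_j}-3\sqrt{\#\cB}\Big).
\end{align*}
Fix $\alpha\in(0,1)$. Let $q_{n,\alpha}$ be the $(1-\alpha)$-quantile of $S_n(G)$ for uniform $G$, and let $\cC_n=\{\tilde G:S_n(\tilde G)\le q_{n,\alpha}\}$. This set is convex. For bounded measurable $\psi$ put
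\[
T(\psi)=\frac1{\sqrt n}\sum_{i=1}^n\psi(Y_i),\qquad
d_n(\psi)=\sup_{\tilde G\in\cC_n}\Big|T(\psi)-\sqrt n\int\psi\,d\tilde G\Big|.
\]

Two classes are needed to describe the size of $d_n$, though not for its validity. Fix $\beta>1/2$. A \emph{profile} is a right-continuous function $\Psi$ that vanishes at $\pm\infty$ and satisfies
\[
\|\Psi\|_*:=\int(1+|u|)^\beta\,|d\Psi(u)|<\infty.
\]
Next fix $c_0>0$ and a function $\varpi$ with $\varpi(0+)=0$. Let $\mathcal G$ consist of the distributions whose density satisfies $g\le1/c_0$ on $\R$, $g\ge c_0$ on $[0,1]$, and $|g(y)-g(t)|\le\varpi(|y-t|)$ for $t\in[0,1]$, $y\in\R$.

\begin{thm}\label{thm1}
\begin{itemize}
\item[(i)] The law of $S_n(G)$ is continuous and does not depend on $G$. For $q\ge0$,
\[
\P(S_n(G)>q)\le5e^{-q^2/2}.
\]
\item[(ii)] With probability at least $1-\alpha$, we have $|T(\psi)-\E T(\psi)|\le d_n(\psi)$ for all bounded measurable $\psi$ simultaneously.
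\item[(iii)] Let $q\ge0$, $nl_n/\log n\to\infty$ and $u_n\to0$. There are $C$ and $\eta_n\to0$ such that the following holds for large $n$ and all $G\in\mathcal G$ on the event $\{S_n(G)\le q\}$. For every profile $\Psi$, every $t\in[0,1]$ and $\psi=\Psi((\cdot-t)/h)$,
\begin{align}
d_n(\psi)&\le C\|\Psi\|_*\sqrt{h\log(e/h)},&&n^{-1}\log n\le h\le1,\label{crude}\\
d_n(\psi)&\le\big(\sqrt{g(t)}\,\|\Psi\|_2+\eta_n\|\Psi\|_*\big)\sqrt{2h\log(1/h)},&&l_n\le h\le u_n.\label{sharp}
\end{align}
\end{itemize}
\end{thm}

The leading term in \eqref{sharp} is that of \cite{SMD}. The condition $nl_n/\log^3n\to\infty$ used there is replaced by $nl_n/\log n\to\infty$. Neither this condition nor the constant can be improved. For uniform $G$ and $\Psi=1_{[0,1)}$, the oscillation of the empirical process attains the bound at polynomially small $h$ \cite{Stu}. It exceeds the bound by a fixed factor when $h$ is a multiple of $n^{-1}\log n$ \cite{MSW}.

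\section{Confidence statements for shape constraints in deconvolution}\label{sec3}

Return to model \eqref{model}. Whatever the errors are, $G$ is continuous. Let
\[
\cF_n=\{\text{densities }\tilde f:\ \tilde G\in\cC_n\}.
\]
Let $I$ be a compact interval, and let $A$ map the densities in some class $\mathcal D$ to continuous real functions on $I$. Examples are derivatives, the real parts of the pseudo-differential operators in \cite{SMD}, and non-linear operators such as the curvature. Define
\[
b_-(I)=\inf_{\tilde f\in\cF_n\cap\mathcal D}\ \max_IA\tilde f,\qquad
b_+(I)=\sup_{\tilde f\in\cF_n\cap\mathcal D}\ \min_IA\tilde f.
\]
For the comparison with \cite{SMD} we use the following condition.

\begin{ass}\label{ass1}
There are a probability density $\phi$ on $[0,1]$, profiles $\Psi_{t,h}$ and numbers $V_{t,h}$ such that $\psi_{t,h}=\Psi_{t,h}((\cdot-t)/h)$ satisfies
\[
\int\psi_{t,h}\,d\tilde G=\int\phi\Big(\frac{y-t}h\Big)A\tilde f(y)\,dy\quad\text{for all }\tilde f\in\mathcal D,
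\]
as well as $\|\psi_{t,h}\|_2\le V_{t,h}$ and $\sqrt h\,\|\Psi_{t,h}\|_*\le CV_{t,h}$.
\end{ass}

In the setting of \cite[Theorem 2]{SMD}, one takes the real parts of the functions $v_{t,h}$ defined there and $V_{t,h}=\|v_{t,h}\|_2$. Lemmas B.2 and B.3 of that paper show that the profiles and their derivatives are $O(V_{t,h}h^{-1/2}(1+|u|)^{-2})$ for small $h$. So the assumption holds with any $\beta\in(1/2,1)$.

\begin{thm}\label{thm2}
\begin{itemize}
\item[(i)] For every error distribution, every density $f$ and every $n\ge2$, we have $\P(f\in\cF_n)=1-\alpha$. On this event,
\[
\max_IAf\ge b_-(I)\qquad\text{and}\qquad\min_IAf\le b_+(I)
\]
for all intervals $I$ and all operators $A$ with $f\in\mathcal D$.
\item[(ii)] Let Assumption \ref{ass1} hold, and let $G\in\mathcal G$, $nl_n/\log n\to\infty$ and $u_n\to0$. Then for $I=[t,t+h]$,
\[
b_-(I)\ge\frac{T(\psi_{t,h})-d_{t,h}}{h\sqrt n},\qquad b_+(I)\le\frac{T(\psi_{t,h})+d_{t,h}}{h\sqrt n},
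\]
where $d_{t,h}=(1+o_P(1))V_{t,h}\sqrt{2g(t)\log(1/h)}$ uniformly in $t\in[0,1]$ and $h\in[l_n,u_n]$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{thm1}(i). For $\tilde f\in\cF_n\cap\mathcal D$,
\[
h\max_IA\tilde f\ge\int\psi_{t,h}\,d\tilde G\ge n^{-1/2}\big(T(\psi_{t,h})-d_n(\psi_{t,h})\big),
\]
and similarly for the minimum. Now apply \eqref{sharp}.
\end{proof}

If $b_-\le b_+$, part (i) says that the graph of $Af$ meets the rectangle $I\times[b_-,b_+]$. If $b_->b_+$, the graph attains every level between the two. In particular, $b_-(I)>0$ certifies that $Af$ is positive somewhere on $I$.

By part (ii), the rectangles are to first order contained in those of \cite{SMD}, as long as the critical values used there stay bounded. The bounds $b_\pm$ do not involve $\phi$, so this holds for every admissible kernel.

\section{Resolution in the severely ill-posed case}\label{sec4}

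We measure ill-posedness in two ways. With $\hat w(s)=\int e^{isy}w(y)\,dy$, let
\[
W(\Omega)=\inf\big\{\|w\|_1:\ \hat w\chi=1\text{ on }[-\Omega,\Omega]\big\}.
\]
By Wiener's lemma, $W(\Omega)<\infty$ if $\chi$ has no zero in $[-\Omega,\Omega]$. For every error distribution this is the case for small $\Omega$. If $\epsilon$ has a positive $C^\infty$ density $f_\epsilon$, let $M_k^2=\int(f_\epsilon^{(k)})^2/f_\epsilon$. Fix $a>0$ and $\gamma\in(0,\infty]$.

\begin{ass}\label{assU}
If $\gamma<\infty$, then $\log W(\Omega)\le(1+o(1))(a\Omega)^\gamma$ as $\Omega\to\infty$. If $\gamma=\infty$, nothing is assumed.
\end{ass}

\begin{ass}\label{assL}
All $M_k$ are finite. As $k\to\infty$,
\[
M_k^{1/k}\le(1+o(1))\,a^{-1}\big(k/(e\gamma)\big)^{1/\gamma}\quad\text{if }\gamma<\infty,\qquad
M_k^{1/k}\le k^{o(1)}\quad\text{if }\gamma=\infty.
\]
If $\gamma=1$, then in addition $f_\epsilon'/f_\epsilon$ is bounded.
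\end{ass}

\begin{exam}\label{ex1}
Both assumptions hold if $\chi(s)=e^{-|as|^\gamma}$ with $0<\gamma\le2$. This includes Cauchy errors, and $\mathcal N(0,\sigma^2)$ errors with $a=\sigma/\sqrt2$.

To bound $W(\Omega)$, split $1/\chi$ by a smooth partition of unity and use Wiener's lemma near zero. Cut the rest off between $\Omega$ and $\Omega+1$ and use $\|w\|_1\le C\|\hat w\|_{H^1}$, where $H^1$ is the Sobolev space. For normal errors, $M_k^2=k!\,\sigma^{-2k}$. For $\gamma<2$ we have $f_\epsilon(y)\ge C^{-1}(1+|y|)^{-1-\gamma}$, so Plancherel's identity gives
\[
M_k\le C\|s^k\chi\|_{H^{\lceil\gamma\rceil}}\le e^{o(k)}\max_s|s^k\chi(s)|=e^{o(k)}a^{-k}\big(k/(e\gamma)\big)^{k/\gamma}.
\]
In the same way, $\chi(s)=(1-|s|)_+^2$, with $f_\epsilon(y)=2(y-\sin y)/(\pi y^3)$, gives $M_k\le Ck$. This is an example with $\gamma=\infty$, in which the model is not even identifiable.
\end{exam}

We need some potential theory; see \cite{Ran,ST}. Let $K$ be a finite union of non-degenerate compact intervals. Let $U_\infty$ be the Green function of $\mathbb C\setminus K$ with pole at infinity. Let $U_a$ be the bounded harmonic function on $\{|\Im z|<a\}\setminus K$ with boundary values $0$ on $K$ and $1$ on $|\Im z|=a$. There are a probability measure $\nu_\infty$ and a finite measure $\nu_a$ on $K$ such that
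\begin{equation}\label{pot}
U_\infty(z)=\int\log\frac{|z-\xi|}{\operatorname{cap}K}\,d\nu_\infty(\xi),\qquad
U_a(z)=1+\int\log\Big|\tanh\frac{\pi(z-\xi)}{4a}\Big|\,d\nu_a(\xi).
\end{equation}
If $x$ is an interior point of $K$, the reflection principle gives positive numbers $\kappa_\infty(x)$ and $\kappa_a(x)$ with
\begin{equation}\label{slope}
U_\infty(z)\sim\kappa_\infty(x)|\Im z|,\qquad U_a(z)\sim\kappa_a(x)|\Im z|\qquad\text{as }z\to x.
\end{equation}
For $K=[x_-,x_+]$ one has $\kappa_\infty(x)=((x-x_-)(x_+-x))^{-1/2}$.

Put $L=\frac12\log n$. We distinguish three cases. In (b) and (c), $f$ vanishes outside $K$ and $x$ is an interior point of $K$.
\[
\begin{array}{lll}
\text{(a)}&\gamma<\infty:&\Lambda_n=L^{1/\gamma}/a,\\[3pt]
\text{(b)}&\gamma=1:&\Lambda_n=\kappa_a(x)\,L,\\[3pt]
\text{(c)}&1<\gamma\le\infty:\quad&\Lambda_n=\dfrac{\kappa_\infty(x)}{1-1/\gamma}\,\dfrac L{\log L}.
\end{array}
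\]

\begin{thm}\label{thm3}
Let $m\ge1$ be an integer, and let $f$ be $m$ times continuously differentiable near $x$. Let $c,\vartheta>0$ and $x_n\to x$. In any of the cases (a)--(c), put
\[
I_n=[x_n-r_n,x_n+r_n],\qquad r_n=c\,\frac{\log\Lambda_n}{\Lambda_n}.
\]
Take $A\tilde f=\tilde f^{(m)}$ on the class $\mathcal D$ of all densities that are $C^m$ on $I_n$.
\begin{itemize}
\item[(i)] Under Assumption \ref{assU}, with probability tending to one,
\[
b_-(I_n)\ge\min_{I_n}f^{(m)}-\Lambda_n^{m-c+\vartheta},\qquad
b_+(I_n)\le\max_{I_n}f^{(m)}+\Lambda_n^{m-c+\vartheta}.
\]
\item[(ii)] Let Assumption \ref{assL} hold. In case (a), suppose that $\gamma<1$ and $f(x)>0$, or that $\inf_y(1+|y|)^pf(y)>0$ for some $p$. In cases (b) and (c), suppose that $f$ is bounded away from zero on compact subsets of the interior of $K$. If $\hat b_n$ is any statistic with $\P_{\tilde f}(\hat b_n\le\max_{I_n}\tilde f^{(m)})\ge1-\alpha$ for all $\tilde f\in\mathcal D$, then
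\[
\limsup_{n\to\infty}\ \P_f\Big(\hat b_n>\max_{I_n}f^{(m)}-\Lambda_n^{m-c-\vartheta}\Big)\le\alpha.
\]
The symmetric statement holds for upper confidence bounds on $\min_{I_n}f^{(m)}$.
\end{itemize}
\end{thm}

Thus the rectangles shrink to the point $(x,f^{(m)}(x))$ if $c>m$. If $c<m$, the height of any valid rectangle diverges, with asymptotic probability at least $1-\alpha$.

\begin{cor}\label{cor1}
Let the hypotheses of both parts of Theorem \ref{thm3} hold, and let $f^{(m)}(x)>0$. Let $I_n$ have centre $x$ and length $2\theta m\log\Lambda_n/\Lambda_n$. If $\theta>1$, then $\P(b_-(I_n)>0)\to1$. If $0<\theta<1$, every level $\alpha$ test of the hypothesis that $f^{(m)}\le0$ on $I_n$ has asymptotic power at most $\alpha$.
\end{cor}

\begin{proof}
Take $c=\theta m$ and $\vartheta<|c-m|$. Given a test, apply part (ii) to the statistic $\hat b_n$ that equals $0$ on rejection and $-\infty$ otherwise.
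\end{proof}

For normal errors, cases (a) and (c) give the two lengths in the introduction. Case (c) with $\gamma=\infty$ shows that, for compactly supported $f$, no error distribution costs more than twice the Gaussian length. By the last part of Example \ref{ex1}, the factor two is attained.

Roots can be located at the same order. Suppose that $f^{(m)}$ has a simple zero at $x$, and take $c>m+1$. By part (i), opposite signs are certified on $[x-3r_n,x-r_n]$ and $[x+r_n,x+3r_n]$ with probability tending to one.

\section{Optimality for general densities and hypotheses}\label{sec5}

Theorem \ref{thm3} concerns derivatives and certain classes of densities. The next result has no explicit rate, but it needs neither restriction. Let $\cH_n$ be sets of densities. We call them \emph{local} if there is a fixed bounded interval such that membership in $\cH_n$ depends only on the restriction of a density to that interval.

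\begin{thm}\label{thm4}
Suppose that one of the following holds.
\begin{itemize}
\item[(i)] The errors are normal, $f$ is arbitrary, and the $\cH_n$ are local.
\item[(ii)] The error density is positive and $C^\infty$, the variables $Y_1$ and $f_\epsilon^{(k)}(\epsilon)/f_\epsilon(\epsilon)$, $k\ge1$, have moments of all orders, and the $\cH_n$ are arbitrary.
\end{itemize}
Assume that for some $\vartheta>0$ there are level $\alpha$ tests of $\cH_n$, based on $\lfloor n^{1-\vartheta}\rfloor$ observations, whose power at $f$ has limit inferior greater than $\alpha$. Then $\P(\cF_n\cap\cH_n=\varnothing)\to1$.
\end{thm}

The competing tests may be tailored to $f$ and to $\cH_n$. Our method uses one region for all hypotheses.

\section{Outlook and discussion}

The validity of the confidence statements needs no assumption, but several questions on their size remain open.

First, \eqref{sharp} is a first order bound. For a fixed kernel and a prescribed set of scales, \cite{SMD,PWM} also calibrate the next term, and we do not recover that refinement. Second, we have an explicit formula for $\Lambda_n$ only in cases (a)--(c). For normal errors and other tails of $f$, Theorem \ref{thm4} gives optimality but no formula. Third, for irregular errors, for instance when $\chi$ has infinitely many isolated zeros, Theorem \ref{thm3}(i) with $\gamma=\infty$ applies but need not be sharp.

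Finally, the limits in Section \ref{sec4} involve iterated logarithms and will be approached slowly. For linear $A$, the bounds $b_\pm$ are values of convex programs. We have not studied their numerical computation.

\appendix
\section{Proofs of the main theorems}

Fix $q\ge\sqrt{2\log(5/\alpha)}$ and let $\mathcal E_n=\{S_n(G)\le q\}$. By Theorem \ref{thm1}(i), $q\ge q_{n,\alpha}$, and $\P(\mathcal E_n)$ is close to one for large $q$. It therefore suffices to prove the upper bounds deterministically on $\mathcal E_n$, for each $q$ and all large $n$.

Put $\omega(p)=\sqrt{p\log(e+1/p)}$. This function is increasing, and $\omega(\lambda p)\le\sqrt\lambda\,\omega(p)$ for $\lambda\ge1$. We write $\Lambda,r,I$ for $\Lambda_n,r_n,I_n$.

\begin{proof}[Proof of Theorem \ref{thm1}]
{\it (i) and (ii).} The $G$-masses of the $n+1$ intervals are uniformly distributed on the simplex. Each $\ell_\cB(G)$ is a non-constant real analytic function of them. Hence the law of $S_n(G)$ is continuous and free of $G$. Part (ii) follows.

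Fix a window with $d$ cells, and merge all other cells into one group. This gives at most $d+1$ groups, of sizes $m_i$ with sum $n+1$. Their masses are distributed as $Z_i/Z$, where the $Z_i$ are independent $\mathrm{Gamma}(m_i,1)$ variables and $Z=\sum_iZ_i$. In this representation,
\[
\ell_\cB(G)\le\sum_im_iH\Big(\frac{(n+1)Z_i}{m_iZ}\Big)=\sum_im_iH\Big(\frac{Z_i}{m_i}\Big)-(n+1)H\Big(\frac Z{n+1}\Big)\le\sum_im_iH\Big(\frac{Z_i}{m_i}\Big).
\]
The function $\rho(x)=\Gamma(x+1)e^xx^{-x}$ is increasing, because $(\log\Gamma)'(x+1)>\log x$. For $0\le\lambda<1$, direct integration gives
\[
\E e^{\lambda m_iH(Z_i/m_i)}=\frac{\rho((1-\lambda)m_i)}{(1-\lambda)\rho(m_i)}\le\frac1{1-\lambda}.
\]
By Chernoff's bound and $H(x)\ge(\sqrt x-1)^2$, for $y\ge d+1$,
\[
\P(\ell_\cB(G)>y)\le e^{-(d+1)H(y/(d+1))}\le e^{-(\sqrt y-\sqrt{d+1})^2}.
\]
Since $\sqrt{2(d+1)}\le2\sqrt d$, the term of $\cB$ in $S_n(G)$ exceeds $q\ge0$ with probability at most
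\[
\exp\big(-\tfrac12(\sqrt{2\log N_j}+\sqrt d+q)^2\big)\le N_j^{-1}\exp\big(-\sqrt{2\log N_j}-d/2-q^2/2\big).
\]
Level $j$ has at most $N_j$ windows with $d$ cells. Also $2\log N_j\ge\lfloor\log_2n\rfloor-j$. Summation gives the factor $\sum_{i\ge0}e^{-\sqrt i}\sum_{d\ge1}e^{-d/2}\le3/(\sqrt e-1)<5$.

{\it (iii).} Let $\tilde G\in\cC_n$ and $\D=\sqrt n(\tilde G-G_n)$. By Lemma \ref{lemint}, every interval $J$ satisfies
\begin{equation}\label{DJ}
|\D(J)|\le C\omega\big(\max(|J|,n^{-1}\log n)\big).
\end{equation}
We have $\psi(y)=-\int1\{y<t+hu\}\,d\Psi(u)$ for $y\ge t$, and $\psi(y)=\int1\{y\ge t+hu\}\,d\Psi(u)$ for $y<t$. So $\psi$ is a mixture, with weights $\pm d\Psi(u)$, of indicators of intervals of length $h|u|$. Now \eqref{DJ} gives \eqref{crude}.

For \eqref{sharp}, fix $\eta\in(0,1)$ and $R\ge1$. Below, $C$ does not depend on $\eta$ and $R$, and the $o(1)$ terms are uniform in $t,h,G,\tilde G$. Choose $j$ with $\eta nh/2<2^j\le\eta nh$. Since $2^j/\log n\to\infty$, formula \eqref{cell} below gives $G(B)=n_B/(n+1)+o(2^j/n)$ for all cells of level $j$.

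Let $\cB$ consist of the cells of level $j$ that meet $[t-Rh,t+Rh]$. With $R'=R+2/c_0$, we have $g=(1+o(1))g(t)$ on $[t-R'h,t+R'h]$. Each of the two added margins has more mass than any cell, so the cells of $\cB$ lie in this interval. Consequently, for $B\in\cB$,
\[
n_B=2^j,\qquad|B|=(1+o(1))\frac{2^j}{ng(t)}\le C\eta h,\qquad\#\cB=O(1).
\]
Let $\psi_B$ be the Lebesgue average of $\psi$ on $B$. Decompose $\psi=\psi_0+\psi_1+\psi_2$, where $\psi_0=\sum_{B\in\cB}\psi_B1_B$ and $\psi_2$ is the restriction of $\psi$ to the complement of these cells.

The definition of $\cC_n$ gives $\ell_\cB(\tilde G)\le(1+o(1))\log(1/h)=o(2^j)$. Hence the arguments of $H$ in $\ell_\cB(\tilde G)$ tend to one. As $H(x)\sim(x-1)^2/2$ there and $G_n(B)=2^j/n$,
\[
\sum_{B\in\cB}n2^{-j}\,\D(B)^2\le(2+o(1))\log(1/h).
\]
By Jensen's inequality, $\sum_{B\in\cB}\psi_B^2\,2^j/n\le(1+o(1))g(t)h\|\Psi\|_2^2$. The Cauchy--Schwarz inequality yields
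\[
\Big|\int\psi_0\,d\D\Big|\le(1+o(1))\sqrt{g(t)}\,\|\Psi\|_2\sqrt{2h\log(1/h)}.
\]

On each $B\in\cB$, the function $\psi_1$ is a mixture of indicators of subintervals of $B$. The total weight is at most twice the variation of $\psi$ on $B$. The function $\psi_2$ is a mixture of indicators of intervals of length at most $h|u|$, with weights $\pm d\Psi(u)$ and $|u|\ge R$. By \eqref{DJ},
\[
\Big|\int(\psi_1+\psi_2)\,d\D\Big|\le C\big(\sqrt\eta+o(1)+R^{1/2-\beta}\big)\|\Psi\|_*\,\omega(h).
\]
Finally, $\|\Psi\|_2\le C\|\Psi\|_*$, because $|\Psi(u)|\le\|\Psi\|_*(1+|u|)^{-\beta}$. Let $n\to\infty$, and then $\eta\to0$ and $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
By Lemma \ref{lemint}, on $\mathcal E_n$ all $\tilde f\in\cF_n$ satisfy $\sup_y|\tilde G(y)-G(y)|\le Ce^{-L}$. This is the only property of $\cF_n$ that we use. Let $f_n\in\mathcal D$ be an arbitrary sequence with this property, and put $\mu=f_n-f$. Fix $\eta\in(0,1/4)$ with $3c\eta<\vartheta$.

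We shall verify hypothesis \eqref{cauchy} of Lemma \ref{lemloc}. That lemma and integration by parts then give probability densities $\phi$ on $I$ with
\[
\Big|\int\phi f_n^{(m)}-\int\phi f^{(m)}\Big|\le\Lambda^{m-c+\vartheta}
\]
for large $n$. This implies both claims. We use the notation $\Cm$ and $\Xi$ from \eqref{defC}.

{\it Case (a).} Let $\Omega=(1-\eta)\Lambda$ and $\delta=\min(1,\sqrt L/\Lambda)$. Then $\Lambda\delta/\log\Lambda\to\infty$. By Assumption \ref{assU}, $e^{-L}W(\Omega)\le e^{-c'L}$ for some $c'>0$. Split the sum in Lemma \ref{lemC} at $j=\Omega t$. For $0<t\le\delta$ this gives
\[
\Xi(t)\le Ce^{-c'L}+C(1+\Omega t)^2e^{-\Omega t}\le e^{-\Omega t+o(\Lambda\delta)},
\]
which proves \eqref{cauchy}.

{\it Cases (b) and (c).} In case (b) let $t=a$. In case (c) let $t=L/\Omega$, where $\Omega=L^{1/\gamma}/\log L$ if $\gamma<\infty$, and $\Omega$ is a small constant if $\gamma=\infty$. Then $\log t\sim(1-1/\gamma)\log L$ in case (c). In both cases $\log W(j/t)\le j+o(L)$ uniformly in $j\le L$. Splitting the sum in Lemma \ref{lemC} at $j=L$ gives
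\[
\Xi(t)\le e^{-L+o(L)}.
\]

In case (b) put $(U,\nu)=(U_a,\nu_a)$ and $\ell=(1-\eta/2)L$. In case (c) put $(U,\nu)=(U_\infty,\nu_\infty)$ and $\ell=(1-\eta/2)L/\log t$. In both cases $\ell$ has the order of $\Lambda$. Choose $\xi_1,\ldots,\xi_k\in K$ such that the measure with mass $2/\ell$ at each $\xi_i$ converges weakly to $\nu$. Let $\Pi$ be the product in Lemma \ref{lemB}.

We now apply \eqref{pot}, using $\tanh\zeta\sim\zeta$ for $\zeta\to0$ in case (c). It shows that there are numbers $c_n=e^{-(1-\eta/2+o(1))L}$ with
\[
|\Pi(z)|=c_ne^{\ell(U(z)+o(1))},\qquad\max_K\Pi\le c_ne^{o(\ell)}.
\]
The first relation holds locally uniformly off the real axis, within the strip in case (b). The second follows from $U=0$ on $K$ and the upper semicontinuity of the logarithmic kernels. Since $k\,\Xi(t)\le c_n$ for large $n$, Lemma \ref{lemB} gives
\[
|\Im z|\,|\Cm(z)|\le e^{-\ell(U(z)+o(1))}
\]
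locally uniformly off the real axis.

By \eqref{slope} there is a fixed $\delta>0$ such that $\ell U(z)\ge(1-\eta)\Lambda|\Im z|$ for $|z-x|\le2\delta$ and large $n$. This gives \eqref{cauchy} on the part of the circle where $|\Im z|$ exceeds any fixed positive number. The trivial bound $\Xi\le2$ covers the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
We construct densities $f_n\in\mathcal D$ such that $g_n=f_n*f_\epsilon$ satisfies
\begin{equation}\label{goal}
\max_If_n^{(m)}\le\max_If^{(m)}-\Lambda^{m-c-\vartheta},\qquad n\int\frac{(g_n-g)^2}g\to0.
\end{equation}
The total variation distance between the two laws of the sample then tends to zero, and the claim follows. For upper confidence bounds, reverse the sign of the perturbation.

We write as if $x_n=0$; the estimates are uniform under the shifts involved. Fix $\eta>0$ with $2c\eta<\vartheta$. Let $V$ be the function from Lemma \ref{lemV}, with $N$ chosen below.

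{\it Case (a).} Let $k=\lfloor\gamma L\rfloor$. Assumption \ref{assL} gives $M_k\le\Lambda^ke^{-L+o(L)}$. The primitives $V_j$ of $V=V_0$, defined as in \eqref{prim}, satisfy for real $y$
\begin{equation}\label{Vj}
|V_j(y)|\le o(1)\,((1+\eta)\Lambda)^{-j}\min\big(1,N/(\eta\Lambda|y|)\big)^N,
\end{equation}
uniformly in $j\ge0$.

If $f$ has a polynomial lower bound, take $N=\lceil\sqrt\Lambda\,\rceil$ and $P=\Re V_k$.

If instead $\gamma<1$ and $f(x)>0$, take $N=k$, which is $o(\Lambda)$. Fix $\delta$ such that $f$ is bounded below on $[-\delta,\delta]$. Let $P=\theta\Re V_k$, where $\theta$ is a $C^k$ function supported in $[-\delta,\delta]$, equal to one on $[-\delta/2,\delta/2]$, with $|\theta^{(j)}|\le(Ck)^j$ for $0\le j\le k$. Such a $\theta$ is obtained by convolving an indicator with $k+1$ uniform densities. For $|y|\ge\delta/2$, Leibniz' rule and \eqref{Vj} give
\[
|P^{(k)}(y)|\le(1+Ck/\Lambda)^k(Ck/\Lambda)^k\to0.
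\]

In both situations, for large $n$, we have $|P^{(k)}|\le f$, $\int P^{(k)}=0$, $P^{(k)}=\Re V$ on $I$, and $\int P^2/f\le C((1+\eta)\Lambda)^{-2k}$. So $f_n=f+P^{(k)}$ is a density with the first property in \eqref{goal}. By the Cauchy--Schwarz inequality,
\[
(g_n-g)^2=(P*f_\epsilon^{(k)})^2\le g\cdot\Big(\frac{P^2}f*\frac{(f_\epsilon^{(k)})^2}{f_\epsilon}\Big).
\]
Hence $n\int(g_n-g)^2/g\le nM_k^2\int P^2/f\le e^{o(L)}(1+\eta)^{-2k}\to0$.

{\it Cases (b) and (c). Step 1: choice of domains.} Let $K'$ be a finite union of non-degenerate compact intervals in the interior of $K$, with $x$ in its interior. In case (b), let $\cO\supset K$ be an open rectangle whose closure lies in $\{|\Im z|<a\}$. In case (c), let $\cO=\{|z|<t\}$ with $t=L^{1-1/\gamma-\eta'}$ and small $\eta'>0$. Let $v$ be the harmonic measure of $\partial\cO$ in $\cO\setminus K'$. We can choose these objects, and a fixed $\delta>0$ with $[x-2\delta,x+2\delta]\subset K'$, such that for large $n$
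\begin{equation}\label{vbound}
Lv(z)\le(1+\eta/2)\Lambda|\Im z|\qquad\text{if }|z-x|\le2\delta.
\end{equation}
Indeed, in case (b) the function $v$ decreases to $U_a$ as $K'$ and $\cO$ exhaust the interior of $K$ and the strip. The limit is identified by the maximum principle for bounded harmonic functions, which permits finitely many exceptional boundary points. In case (c), $v\le(1+o(1))U_\infty^{K'}/\log t$, where $U^{K'}_\infty$ is the Green function for $K'$. It decreases to $U_\infty$ for the same reason. By reflection, the slopes at $x$ converge as well, and \eqref{vbound} follows.

{\it Step 2: growth of test functions.} For bounded measurable real $\psi$ put $u(y)=\E\psi(y+\epsilon)$. Suppose that
\begin{equation}\label{norm}
\int_{K'\setminus I}|u|+n^{-1/2}\|\psi\|_{L^2(g)}\le1.
\end{equation}
All estimates in this step are uniform over such $\psi$. The Cauchy--Schwarz inequality gives
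\[
|u^{(j)}(y)|\le M_j\big(\E\psi^2(y+\epsilon)\big)^{1/2}.
\]
By Assumption \ref{assL}, $u$ therefore extends holomorphically to the strip in case (b), and to the plane in case (c). Since $\int\E\psi^2(y+\epsilon)f(y)\,dy\le n$, some $y_0\in K$ has $\E\psi^2(y_0+\epsilon)\le n$.

In case (b), the bounded score gives $\E\psi^2(y+\epsilon)\le ne^{C|y-y_0|}$. Taylor expansion about real points then yields $|u|\le Ce^L$ on $\cO$. In case (c), $M_j/j!\le Cj^{-\lambda j}$ with $\lambda=1-1/\gamma-\eta'/2$. Expansion about $y_0$ yields $|u|\le C\exp(L+Ct^{1/\lambda})$ on $\cO$. In both cases,
\[
\sup_\cO|u|\le e^{L+o(L)}.
\]

It follows that on each component of $K'$, the function $u$ is within distance one of a polynomial of degree $O(\Lambda)$. In case (b) this is Bernstein's theorem on approximation of functions holomorphic in an ellipse. In case (c) take a Taylor polynomial of degree $CL/\log t$. By \eqref{norm}, the polynomial is bounded by $\Lambda$ outside a subset of measure $2r+C/\Lambda=o(1)$.

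We use the Remez inequality \cite{BE}: if a polynomial of degree $k$ is bounded by one on an interval, except on a subset of relative measure $s\le1/2$, then it is bounded by $e^{Ck\sqrt s}$ on the whole interval. It gives $\max_{K'}|u|\le e^{o(\Lambda)}$. The two-constants theorem and \eqref{vbound} now show that
\begin{equation}\label{ugrowth}
|u(z)|\le e^{(1+\eta)\Lambda|\Im z|+o(\Lambda)}\qquad\text{for }|z|\le\delta.
\end{equation}

{\it Step 3: the perturbation.} Take $N=\lfloor\eta\Lambda\delta/e\rfloor$ and $w=1_{[-\delta,\delta]}\Re V$. Move the path of integration in $\int_{-\delta}^\delta uV$ to the upper semicircle. By \eqref{ugrowth} and Lemma \ref{lemV},
\[
\Big|\int uw\Big|\le e^{-N+o(\Lambda)}=:\zeta_n\to0
\]
for all $\psi$ satisfying \eqref{norm}. Apply the Hahn--Banach theorem in $L^1(K'\setminus I)\times L^2(g)$. It gives a function $w_1$ vanishing outside $K'\setminus I$ and a function $\xi$, with $\|w_1\|_\infty\le\zeta_n$ and $\|\xi\|_{L^2(g)}\le\zeta_nn^{-1/2}$, such that
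\[
\int uw=\int uw_1+\int\psi\xi g\qquad\text{for all bounded }\psi.
\]
This means that $(w-w_1)*f_\epsilon=\xi g$. Put $Z=1+\int\xi g=1+o(n^{-1/2})$ and $f_n=(f+w-w_1)/Z$.

Both $w$ and $w_1$ vanish outside $K'$ and tend to zero uniformly, so $f_n$ is a density for large $n$. On $I$ it equals $(f+\Re V)/Z$. As $\Lambda$ is bounded by a power of $\log n$, the first part of \eqref{goal} holds. The second holds because $\int(g_n-g)^2/g\le Z^{-2}\|\xi\|^2_{L^2(g)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose the claim fails. Then for some $q$ and infinitely many $n$, there is a sample in $\mathcal E_n$ for which $\cF_n\cap\cH_n$ contains a density $f_n$. We work along these $n$. Put $g_n=f_n*f_\epsilon$, $D=g_n-g$ and $\bar g=g_n+g$, and write $\bar G(J)=\int_J\bar g$. Fix $\eta\in(0,\min(1,\vartheta)/2)$ and let $R=n^\eta$. We first show that for each $j\ge0$,
\begin{equation}\label{hell}
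\int_{-R}^R(D^{(j)})^2/\bar g\le Cn^{-1+2\eta}.
\end{equation}

Normal errors satisfy the conditions on $f_\epsilon$ in (ii). So in both cases Jensen's inequality shows that, for all $k$ and $p\ge1$, the integrals $\int|D^{(k)}/\bar g|^p\bar g$ and $\int|\bar g'/\bar g|^p\bar g$ are bounded in $n$. Cover $[-R,R]$ by $O(R/s)$ disjoint intervals $J$ of length $s=n^{-\eta/(2j+2)}$. Call $J$ \emph{regular} if $\bar G(J)\ge1/n$ and $2s\int_J|\bar g'|\le\bar G(J)$.

By H\"older's inequality, the other intervals have total $\bar G$-mass at most $CR/(sn)+C_ps^p$ for every $p$. This is $O(n^{-1+3\eta/2})$ for large $p$. A second application of H\"older's inequality, again with large $p$, bounds their contribution to \eqref{hell}.

On a regular interval, $\bar g\ge\bar G(J)/(2s)$. For $k>j$, Taylor's formula and the equivalence of norms on polynomials of degree less than $k$ give
\[
s^{j+1}\sup_J|D^{(j)}|\le C\sup_{J'\subset J}\Big|\int_{J'}D\Big|+Cs^k\int_J|D^{(k)}|,
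\]
where $J'$ runs over subintervals. By Lemma \ref{lemint}, $|\int_{J'}D|^2\le C\bar G(J)n^{-1}\log^2n$. With the Cauchy--Schwarz inequality we obtain
\[
\int_J(D^{(j)})^2/\bar g\le Cs^{-2j}\Big(n^{-1}\log^2n+s^{2k}\int_J(D^{(k)})^2/\bar g\Big).
\]
Summing over $J$, with $k$ large, proves \eqref{hell}.

It now suffices to find densities in $\cH_n$ whose convolutions with $f_\epsilon$ are within squared Hellinger distance $Cn^{-1+2\eta}$ of $g$. No test based on $n^{1-\vartheta}$ observations can distinguish these from $g$ asymptotically, which contradicts the assumption.

Under (ii), $G(\{|y|>R\})=O(1/n)$. Lemma \ref{lemint} then gives $\bar G(\{|y|>R\})=O(n^{-1}\log n)$. So $f_n$ itself will do, by \eqref{hell} with $j=0$.

Under (i), we may assume that $f$ has unbounded support, since otherwise (ii) applies. Let $\theta:\R\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to one on $[-1/2,1/2]$. Put
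\[
f_n^*=f+\theta(\cdot/R)(f_n-f)\ge0,\qquad g_n^*=f_n^**f_\epsilon.
\]
In the convolution integral over $e$, expand $\theta((y-e)/R)$ about $y/R$ to an order $k\ge1/\eta$. For normal errors, $e^jf_\epsilon(e)$ is a linear combination of $f_\epsilon(e),\ldots,f_\epsilon^{(j)}(e)$. Hence
\[
|g_n^*-g|\le C1_{[-R,R]}\sum_{j<k}|D^{(j)}|+\rho_n,\qquad\|\rho_n\|_1\le CR^{-k}\le C/n.
\]
Let $\Upsilon(z)=\min(z^2/g,|z|)$. Then $(\sqrt{g_n^*}-\sqrt g)^2\le\Upsilon(g_n^*-g)$ and $\Upsilon(z+z')\le4\Upsilon(z)+4\Upsilon(z')$. Distinguishing $g_n\le3g$ from $g_n>3g$, we find $\Upsilon(D^{(j)})\le4((D^{(j)})^2+D^2)/\bar g$. So \eqref{hell} gives
\[
\int(\sqrt{g_n^*}-\sqrt g)^2\le Cn^{-1+2\eta}.
\]

In particular, $\int f_n^*=1+O(n^{-1/2+\eta})$. Also $f_n^*\to f$ weakly, since $\chi$ has no zeros. Thus the mass of $f_n^*$ outside the fixed interval in the definition of locality stays bounded away from zero. Multiplying $f_n^*$ there by a factor $1+O(n^{-1/2+\eta})$ turns it into a density. This density agrees with $f_n$ on that interval, so it lies in $\cH_n$. The modification changes $g_n^*$ by a relative amount $O(n^{-1/2+\eta})$, which preserves the Hellinger bound.
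\end{proof}

\section{Technical results}

\begin{lem}\label{lemint}
If $S_n(G)\le q$ and $S_n(\tilde G)\le q$, then for large $n$ and all intervals $J$,
\[
\sqrt n\,|\tilde G(J)-G_n(J)|+\sqrt n\,|\tilde G(J)-G(J)|\le C\omega\big(G(J)+n^{-1}\log n\big),
\]
where $C$ depends only on $q$.
\end{lem}

\begin{proof}
Let $j_0$ be the smallest level with $2^{j_0}\ge\log n$, and let $B$ be a cell of level $j\ge j_0$. The window $\{B\}$ gives $\ell:=\ell_{\{B\}}(\tilde G)\le C\log(eN_j)\le C2^j$. Since $H(x)\ge(\sqrt x-1)^2$,
\begin{equation}\label{cell}
|(n+1)\tilde G(B)-n_B|\le2\sqrt{n_B\ell}+\ell\le C\sqrt{2^j\log(eN_j)}.
\end{equation}
Also $|G_n(B)-n_B/(n+1)|\le1/n$. Hence $\sqrt n|\tilde G(B)-G_n(B)|\le C\omega(2^j/n)$.

Remove from $J$ its intersections with the first and the last cell of level $j_0$ that it meets. These two pieces have mass $O(n^{-1}\log n)$ under both $\tilde G$ and $G_n$. The rest is a disjoint union of cells, at most two of each level $j\ge j_0$, and each of these has $2^j/n\le G_n(J)$. As $\omega(p/2)\le0.93\,\omega(p)$, summation over the levels gives
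\[
\sqrt n|\tilde G(J)-G_n(J)|\le C\omega(p),\qquad p=G_n(J)+n^{-1}\log n.
\]
The same bound holds for $G$. It implies $p\le G(J)+n^{-1}\log n+C\sqrt{pn^{-1}\log n}$, and so $p\le C(G(J)+n^{-1}\log n)$.
\end{proof}

In the next three lemmas, $\mu=\tilde f-f$ is a difference of two densities, and
\begin{equation}\label{defC}
\Cm(z)=\int\frac{\mu(y)}{z-y}\,dy,\qquad\Xi(t)=t\sup_{|\Im z|=t}|\Cm(z)|\le2.
\end{equation}

\begin{lem}\label{lemC}
If $\Delta>0$ and $\sup_y|\tilde G(y)-G(y)|\le\Delta$, then for all $t>0$,
\[
\Xi(t)\le C\sum_{j\ge2}j^2e^{-j}\min\big(1,\Delta W(j/t)\big).
\]
\end{lem}

\begin{proof}
Let $u\in L^1$ be entire of exponential type at most $\Omega$, and suppose that $\hat w\chi=1$ on $[-\Omega,\Omega]$. Integration by parts and Bernstein's inequality give
\[
\Big|\int u\mu\Big|=\Big|\int u'\cdot\big((\tilde G-G)*w\big)\Big|\le\Omega\|u\|_1\|w\|_1\Delta.
\]
Trivially also $|\int u\mu|\le2\|u\|_\infty$. For $\Im z=t>0$ and $\zeta=z-y$,
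\[
\frac1{\zeta^2}=\sum_{j\ge2}u_j(y),\qquad u_j(y)=(j-1)e^{i(j-2)\zeta/t}\,\frac{(1-e^{i\zeta/t})^2}{\zeta^2}.
\]
Here $u_j$ has exponential type at most $j/t$, and $|u_j(y)|\le Cje^{-j}|z-y|^{-2}$ for real $y$. Therefore $|(\Cm)'(z)|$ is at most $Ct^{-2}$ times the sum in the statement. That sum is non-increasing in $t$. Integrate from $z$ vertically to infinity. The lower half-plane follows by conjugation.
\end{proof}

\begin{lem}\label{lemB}
Suppose that $f$ vanishes outside $K$. Let $t>0$, $k\ge1$, $\xi_1,\ldots,\xi_k\in K$ and
\[
\Pi(z)=\prod_{i=1}^k\tanh^2\frac{\pi(z-\xi_i)}{4t}.
\]
Then $|\Im z|\,|\Pi(z)\,\Cm(z)|\le C(k\,\Xi(t)+\max_K\Pi)$ for $0<|\Im z|\le t$, with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $S=\{|\Im z|\le t\}$. Each factor of $\Pi$ has modulus one on $\partial S$, and it tends to one exponentially at both ends of $S$. Hence $\int_{\partial S}|\Pi-1|\,|dz|\le Ckt$. By $\int\mu=0$ and Cauchy's formula,
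\[
\Big|\int\Pi\mu\Big|=\frac1{2\pi}\Big|\int_{\partial S}(\Pi-1)\,\Cm\,dz\Big|\le Ck\,\Xi(t).
\]
Since $\Pi\ge0$ on $\R$ and $|\mu|\le\mu+2f$, we get $\int\Pi|\mu|\le Ck\,\Xi(t)+2\max_K\Pi$. The function
\[
\Pi(z)\Cm(z)-\int\frac{\Pi(y)\mu(y)}{z-y}\,dy=\int\frac{\Pi(z)-\Pi(y)}{z-y}\,\mu(y)\,dy
\]
is bounded and holomorphic on $S$. On $\partial S$ its modulus is at most $(\Xi(t)+\int\Pi|\mu|)/t$. By the Phragm\'en--Lindel\"of principle this bound holds on all of $S$, and the claim follows.
\end{proof}

The last two lemmas use the function $p(\zeta)=(\Im\sqrt\zeta)^2=(|\zeta|-\Re\zeta)/2$. It is subadditive, non-increasing in $\Re\zeta$, and satisfies $-\Re\zeta\le p(\zeta)\le\operatorname{dist}(\zeta,[0,\infty))$.

\begin{lem}\label{lemloc}
Let $\Lambda\to\infty$, $\delta=\delta_n\le1$ and $\Lambda\delta/\log\Lambda\to\infty$. Let $\eta\in(0,1/4)$, $r=c\log\Lambda/\Lambda$ and $x_n\to x$, and let $f$ be bounded near $x$. Suppose that $\mu=f_n-f$ satisfies
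\begin{equation}\label{cauchy}
|\Im z|\,|\Cm(z)|\le\exp\big(-(1-\eta)\Lambda|\Im z|+o(\Lambda\delta)\big)
\end{equation}
uniformly over non-real $z$ with $|z-x_n|=\delta$. Then there are $C^\infty$ probability densities $\phi$ with compact support in $(x_n-r,x_n+r)$ such that
\[
\Big|\int\phi^{(m)}\mu\Big|\le\Lambda^{m-c(1-3\eta)+o(1)}.
\]
\end{lem}

\begin{proof}
Translate so that $x_n=0$. Put $\rho(z)=1-z^2/\delta^2$ and $N=\lfloor\eta\Lambda\delta/2\rfloor$. We first show that, for large $n$,
\begin{equation}\label{small}
\Big|\int_{-\delta}^\delta\rho^Nu\,\mu\Big|\le e^{-N/2}
\end{equation}
whenever $u$ is entire and $|u(z)|\le\Lambda^Ce^{(1-2\eta)\Lambda|\Im z|}$ on $|z|=\delta$. On this circle, $|\rho(z)|=2|\Im z|/\delta=:s$. By Cauchy's formula and Fubini's theorem, the integral equals $(2\pi i)^{-1}\oint\rho^Nu\,\Cm\,dz$. By \eqref{cauchy}, its modulus is at most
\[
2\Lambda^Ce^{o(N)}\max_{s\ge0}s^{N-1}e^{-Ns}.
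\]
This proves \eqref{small}, because $N/\log\Lambda\to\infty$.

Now put $\lambda=(1-3\eta)\Lambda$ and $\tau=1/(\lambda^2r)$, and define the entire functions
\[
Q(z)=\frac{z/r-\sin(z/r)}{(z/r)^3},\qquad\varphi(z)=Q(z)\cos\big(\lambda\sqrt{z^2-r^2}\big),\qquad\Phi=\rho^{N+m}\varphi.
\]
On $\R$, the function $Q$ is bounded above and below by positive multiples of $(1+y^2/r^2)^{-1}$. In the plane, $|Q(z)|\le Ce^{|\Im z|/r}(1+|z/r|^2)^{-1}$. For $j\le m$ we can write $(\rho^{N+m})^{(j)}=\rho^NP_j$, with polynomials $P_j$ bounded by $C\Lambda^j$ on $|z|\le\delta$.

Since $p(z^2-r^2)\le(\Im z)^2+r^2$, we have $|\varphi(z)|\le C\Lambda^ce^{(\lambda+1/r)|\Im z|}$. Cauchy's estimates on discs of radius $1/\Lambda$ then show that $\Phi^{(m)}=\rho^Nu$ with $u$ as required in \eqref{small}. The function $u=Q$ also qualifies. As $|\mu|\le\mu+2f$ and $\int Qf\le Cr$,
\begin{equation}\label{two}
\Big|\int_{-\delta}^\delta\Phi^{(m)}\mu\Big|\le e^{-N/2},\qquad\int_{-\delta}^\delta\rho^NQ\,|\mu|\le Cr.
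\end{equation}

It remains to cut $\Phi$ off. From $z^2-r^2=(z-r)^2+2r(z-r)$ and symmetry,
\[
p(z^2-r^2)\le(\Im z)^2+2r\operatorname{dist}\big(z,\R\setminus(-r,r)\big).
\]
So the cosine in $\varphi$ is bounded by a constant within distance $2\tau$ of $\R\setminus(-r,r)$. Cauchy's estimates give $|\varphi^{(j)}(y)|\le C\tau^{-j}Q(y)$ for real $y$ with $|y|\ge r-\tau$.

Choose a smooth $\theta:\R\to[0,1]$ with compact support in $(-r,r)$, equal to one on $[-r+\tau,r-\tau]$, and with $|\theta^{(j)}|\le C\tau^{-j}$ for $j\le m$. Since $\Lambda\le1/\tau$, Leibniz' rule yields
\[
|((1-\theta)\Phi)^{(m)}|\le C\tau^{-m}\rho^NQ\qquad\text{on }[-\delta,\delta].
\]
Together with \eqref{two}, this gives $|\int(\theta\Phi)^{(m)}\mu|\le C\tau^{-m}r$.

On $[-r,r]$ the cosine equals $\cosh(\lambda\sqrt{r^2-y^2})$, so $\theta\Phi\ge0$. For $|y|\le1/\lambda$ we have $\theta\Phi\ge e^{\lambda r}/C$. Hence $\phi=\theta\Phi/\int\theta\Phi$ satisfies
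\[
\Big|\int\phi^{(m)}\mu\Big|\le C\tau^{-m}r\lambda e^{-\lambda r}=\Lambda^{m-c(1-3\eta)+o(1)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lemV}
Let $\Lambda\to\infty$, $r=c\log\Lambda/\Lambda$ and $0<2c\eta<\vartheta$. Let $N$ be integers with $N/\log^2\Lambda\to\infty$. There are functions $V$, holomorphic for $\Im z>0$, continuous for $\Im z\ge0$ and $C^m$ on $\R$, such that for large $n$
\begin{align*}
(\Re V)^{(m)}&\le-2\Lambda^{m-c-\vartheta}\qquad\text{on }[-r,r],\\
|V(z)|&\le o(1)\,e^{-(1+\eta)\Lambda\Im z}\min\big(1,N/(\eta\Lambda|z|)\big)^N\qquad\text{uniformly for }\Im z\ge0.
\end{align*}
\end{lem}

\begin{proof}
Let $\lambda=(1+2\eta)\Lambda$ and $E_0(z)=\exp(i\lambda\sqrt{z^2-r^2})$, taking the root with non-negative imaginary part. Since $p(z^2-r^2)\ge p(z^2)$, we have $|E_0(z)|\le e^{-\lambda\Im z}$. For $j\ge1$ put
\begin{equation}\label{prim}
E_j(z)=\frac{(-i)^j}{(j-1)!}\int_0^\infty s^{j-1}E_0(z+is)\,ds.
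\end{equation}
Then $E_j'=E_{j-1}$, also along the real axis, and $|E_j(z)|\le\lambda^{-j}e^{-\lambda\Im z}$.

For real $y$ with $|y|\le r$, we have $E_0(y)=e^{-\lambda\sqrt{r^2-y^2}}\ge e^{-\lambda r}$. Moreover,
\[
\Im\sqrt{(y+is)^2-r^2}\ge\sqrt{r^2-y^2+s^2}\ge\sqrt{r^2-y^2}+(s-r)_+.
\]
Hence $|E_j(y)|\le Cr^jE_0(y)$ for $j\le m$.

Let $\varrho(z)=(\sin\zeta/\zeta)^N$ with $\zeta=\eta\Lambda z/N$. Then
\[
|\varrho(z)|\le e^{\eta\Lambda|\Im z|}\min\big(1,N/(\eta\Lambda|z|)\big)^N.
\]
Since $(\Lambda r)^2/N\to0$, we have $\varrho\to1$ uniformly on $|z|\le2r$. Cauchy's estimates give $\varrho^{(j)}=o(r^{-j})$ on $[-r,r]$ for $1\le j\le m$. On that interval, therefore,
\[
(\varrho E_m)^{(m)}=\sum_{j=0}^m\binom mj\varrho^{(j)}E_j=(1+o(1))E_0.
\]
Take $V=-3\Lambda^{m-c-\vartheta}e^{\lambda r}\varrho E_m$. The first claim follows from $E_0\ge e^{-\lambda r}$. The second follows from $\Lambda^{m-c-\vartheta}e^{\lambda r}\lambda^{-m}\le\Lambda^{2c\eta-\vartheta}\to0$.
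\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BDL} M.~E.-S. Benjrada, C. Durot and T. Lando. Inference for concave distribution functions under measurement error. arXiv:2601.04906, 2026.
\bibitem{BE} P. Borwein and T. Erd\'elyi. {\it Polynomials and Polynomial Inequalities}. Springer, 1995.
\bibitem{BT} C. Butucea and A.~B. Tsybakov. Sharp optimality for density deconvolution with dominating bias. arXiv:math/0409471.
\bibitem{Don} D.~L. Donoho. One-sided inference about functionals of a density. {\it Ann. Statist.} 16, 1390--1420, 1988.
\bibitem{DL} D.~L. Donoho and R.~C. Liu. Geometrizing rates of convergence, II. {\it Ann. Statist.} 19, 633--667, 1991.
\bibitem{DS} L. D\"umbgen and V.~G. Spokoiny. Multiscale testing of qualitative hypotheses. {\it Ann. Statist.} 29, 124--152, 2001.
\bibitem{DW} L. D\"umbgen and G. Walther. Multiscale inference about a density. {\it Ann. Statist.} 36, 1758--1785, 2008.
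\bibitem{EBD} K. Eckle, N. Bissantz and H. Dette. Multiscale inference for multivariate deconvolution. {\it Electron. J. Stat.} 11, 4179--4219, 2017.
\bibitem{Fan} J. Fan. On the optimal rates of convergence for nonparametric deconvolution problems. {\it Ann. Statist.} 19, 1257--1272, 1991.
\bibitem{HS} N.~W. Hengartner and P.~B. Stark. Finite-sample confidence envelopes for shape-restricted densities. {\it Ann. Statist.} 23, 525--550, 1995.
\bibitem{IW} N. Ignatiadis and S. Wager. Confidence intervals for nonparametric empirical Bayes analysis. {\it J. Amer. Statist. Assoc.} 117, 1149--1166, 2022.
\bibitem{KS} J.~F. Kaiser and R.~W. Schafer. On the use of the $I_0$-sinh window for spectrum analysis. {\it IEEE Trans. Acoust. Speech Signal Process.} 28, 105--107, 1980.
\bibitem{KM} J. K\"ohne and F. Mies. At the edge of Donsker's theorem: Asymptotics of multiscale scan statistics. arXiv:2506.05112, 2025.
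\bibitem{LMSW} H. Li, A. Munk, H. Sieling and G. Walther. The essential histogram. {\it Biometrika} 107, 347--364, 2020.
\bibitem{LLR} Local latent recovery in infinite Gaussian mixtures: Sharp near-polynomial rates. Preprint, arXiv:2612.13478, 2026.
\bibitem{Log} B.~F. Logan. {\it Properties of High-Pass Signals}. PhD thesis, Columbia University, 1965.
\bibitem{MSW} D.~M. Mason, G.~R. Shorack and J.~A. Wellner. Strong limit theorems for oscillation moduli of the uniform empirical process. {\it Z. Wahrsch. Verw. Gebiete} 65, 83--97, 1983.
\bibitem{Mei} A. Meister. Deconvolving compactly supported densities. {\it Math. Methods Statist.} 16, 63--76, 2007.
\bibitem{PWM} K. Proksch, F. Werner and A. Munk. Multiscale scanning in inverse problems. {\it Ann. Statist.} 46, 3569--3602, 2018.
\bibitem{Ran} T. Ransford. {\it Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
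\bibitem{RW} C. Rivera and G. Walther. Optimal detection of a jump in the intensity of a Poisson process or in a density with likelihood ratio statistics. {\it Scand. J. Stat.} 40, 752--769, 2013.
\bibitem{ST} E.~B. Saff and V. Totik. {\it Logarithmic Potentials with External Fields}. Springer, 1997.
\bibitem{SMD} J. Schmidt-Hieber, A. Munk and L. D\"umbgen. Multiscale methods for shape constraints in deconvolution: Confidence statements for qualitative features. {\it Ann. Statist.} 41, 1299--1328, 2013. Numbering as in arXiv:1107.1404.
\bibitem{Stu} W. Stute. The oscillation behavior of empirical processes. {\it Ann. Probab.} 10, 86--107, 1982.
\bibitem{WY} Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. {\it Ann. Statist.} 48, 1981--2007, 2020.
\end{thebibliography}

\end{document}
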